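\documentclass[10pt,oneside,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{.5em}{}[.~ ]
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{rmk}[subsection]{Remark}
\DeclareMathOperator{\tance}{ta}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\diag}{diag}

\title{Length $4$ relations between special elliptic isometries:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Franco and Grossi, seven kinds of relations generate all generic length $4$ relations between special elliptic isometries of the complex hyperbolic plane. We deduce this theorem from the study of a single $2\times2$ matrix and show that four steps always suffice.
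\end{abstract}

\section{Introduction}

A factorization of an isometry into simpler ones is rarely unique. Short relations between the factors are the moves that lead from one factorization to another, so they are a basic tool for deforming representations of finitely generated groups. In the complex hyperbolic plane, natural factors are the {\it special elliptic\/} isometries, that is, the rotations about a point or about a complex geodesic. Such an isometry $R_\alpha^p\in\SU(2,1)$ is given by a centre $p$ and a parameter $\alpha$.

For involutions, Anan'in \cite[Corollary 3.3]{Ananin} reduced the relations of length at most $4$ to cancellations, orthogonal relations, and bendings. With arbitrary parameters there are more possibilities. Franco and Grossi \cite[Theorem 6.23]{FG} found seven kinds of basic relations from which every generic relation $R_{\alpha_2}^{p_2}R_{\alpha_1}^{p_1}=\delta R_{\beta_2}^{q_2}R_{\beta_1}^{q_1}$, $\delta^3=1$, follows. Their proof involves area computations for several hyperbolic and spherical configurations \cite[4.7, 6.11]{FG}, a construction of $f$-bendings by continuous deformation \cite[6.2--6.10]{FG}, a conjugacy criterion for products with equal traces \cite[6.15]{FG}, and an analysis of the directions in which tangent lines to Goldman's deltoid are traversed \cite[6.17--6.20]{FG}. The tangent lines were later used by Franco \cite{Franco} to study products with prescribed parameters.

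Here we prove the same theorem without areas, deformations, traces, or conjugacy classes. Given $F=R_{\alpha_2}^{p_2}R_{\alpha_1}^{p_1}$, let $M$ be the restriction of $1-(\alpha_1\alpha_2)^{-1}F$ to the span of $p_1,p_2$, and let $\tilde p_1$ be the point of this span orthogonal to $p_1$. Then
$$p_2=M\tilde p_1\qquad\text{and}\qquad\det M=(1-\alpha_1^{-3})(1-\alpha_2^{-3})\tance(\tilde p_1,p_2),$$
where $\tance$ is the tance (Lemma \ref{lemma:key}). The second formula links the signatures of the centres to the position of the parameters on the unit circle (Lemma \ref{lemma:signs}); this replaces the deltoid. The first says that, in a suitable coordinate $x+iy$, the quantities $x(p_2)-x(p_1)$ and $y(p_1)+y(p_2)$ are the same for all factorizations of $F$ with a given span (Lemma \ref{lemma:flat}). Thus bendings move the centres horizontally and $f$-bendings move them vertically. The classification, Theorem \ref{thm:main}, follows by comparing signatures. The proof also covers a case that is overlooked in the arXiv version of \cite{FG} (Remark \ref{rmk:gap}).

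Splitting reflections off a unitary map $T$ by means of $1-T$ is a classical idea, see Scherk \cite{Scherk}, Wall \cite{Wall}, and the account of the orthogonal case by McCammond and Paolini \cite{MP}. The first formula above and its converse, Proposition \ref{prop:existence}, are a rank $2$ instance of it. The second formula is a rewriting of the known formula for the trace of $F$ \cite{Mostow}. The seven relations, the associated geodesics, and the subgroups $B(s)$ below come from \cite{FG}. What we add is the observation that the two formulae yield the whole classification. No result of \cite{FG} is used, and the parts of that paper on character varieties and pentagons are not considered.

\section{Complex hyperbolic geometry}\label{sec:geometry}

We keep the notation of \cite{FG}. Fix a Hermitian form $\langle-,-\rangle$ of signature $++-$ on $V=\mathbb C^3$, linear in the first argument. A point of $\mathbb PV$ and a vector representing it share the same symbol. The {\it signature\/} $\sigma p$ is the sign of $\langle p,p\rangle$; accordingly, $p$ is {\it negative, isotropic,} or {\it positive.} The {\it tance\/} of nonisotropic points is
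$$\tance(p,q):=\frac{|\langle p,q\rangle|^2}{\langle p,p\rangle\langle q,q\rangle}.$$

A complex line $L=\mathbb PW$, $W=c^\perp$, is {\it noneuclidean\/} if its {\it polar point\/} $c$ is nonisotropic. In that case, $\tilde p$ denotes the point of $L$ orthogonal to $p\in L$. If $c$ is negative, $L$ is {\it spherical\/}: it is a round sphere of positive points and $\tilde p$ is the antipode of $p$. If $c$ is positive, $L$ is {\it hyperbolic\/}: its circle of isotropic points separates a negative Poincar\'e disc from a positive one, and $p\mapsto\tilde p$ exchanges the discs. Distinct nonisotropic nonorthogonal points of a hyperbolic line have tance $>1$ if their signatures agree and tance $<0$ otherwise. Two lines are {\it orthogonal\/} if their polar points are.

The {\it geodesics\/} of $L$ are the great circles if $L$ is spherical and the circles orthogonal to the isotropic circle if $L$ is hyperbolic. For distinct nonorthogonal $p,q\in L$ of the same nonzero signature, the {\it segment\/} $\mathrm G[p,q]$ is the geodesic arc from $p$ to $q$ that avoids $\tilde p$. We put $\mathrm G[p,p]:=\{p\}$.

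We need one fact from plane geometry (see \cite[Chapter 7]{Beardon} for the disc). The product of the reflections in two distinct geodesics is a rotation about their common point if they meet, as they always do on the sphere; it is a parabolic map fixing their common ideal point if they are asymptotic; and it is a translation along their common perpendicular if they are ultraparallel.

\subsection{Special elliptic isometries}
Let $\Omega\subset\mathbb S^1$ be the group of cube roots of unity. A {\it parameter\/} is an element of $\mathbb S^1\setminus\Omega$, and $\alpha\sim\beta$ means that $\alpha,\beta$ lie in the same component of $\mathbb S^1\setminus\Omega$. The special elliptic isometry with nonisotropic centre $p$ and parameter $\alpha$ is
\begin{equation}\label{eq:special}
R_\alpha^p:=\alpha(1-mP),\qquad\text{where}\quad m:=1-\alpha^{-3}\ne0,\quad Pu:=\frac{\langle u,p\rangle}{\langle p,p\rangle}\,p.
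\end{equation}
Its fixed points are $p$ and the points orthogonal to $p$, and $R_{\delta\alpha}^p=\delta R_\alpha^p$ for $\delta\in\Omega$. On a noneuclidean line through $p$ it acts by $p+\zeta\tilde p\mapsto p+\alpha^3\zeta\tilde p$, that is, as the rotation about $p$ by $\Arg\alpha^3\in(0,2\pi)$.

An element of $\SU(2,1)$ is {\it regular elliptic\/} if it has three distinct eigenvalues of modulus $1$. Its fixed points then form an orthogonal basis of $V$.

\section{Relations of length $4$: the basic ones}\label{sec:basic}

\begin{defi}
A {\it decomposition\/} of $F\in\SU(2,1)$ is a tuple $D=(p_1,p_2,\alpha_1,\alpha_2)$ such that $F=R_{\alpha_2}^{p_2}R_{\alpha_1}^{p_1}$, where $\alpha_1,\alpha_2$ are parameters and $p_1,p_2$ are distinct nonisotropic nonorthogonal points spanning a noneuclidean line $L$. We call $L$ the {\it line\/} of $D$.
\end{defi}

By \eqref{eq:special}, $F$ preserves $L$, and the polar point of $L$ is an eigenvector of $F$ with eigenvalue $\alpha_1\alpha_2$. Each factor fixes its own centre and moves the other one, so $F$ fixes neither $p_1$ nor $p_2$.

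Let $G$ be the geodesic through $p_1,p_2$. The geodesics $G_1\ni p_1$ and $G_2\ni p_2$ of $L$ {\it associated\/} to $D$ are defined as follows: the oriented angle at $p_1$ from $G_1$ to $G$ is $\frac12\Arg\alpha_1^3$, and the one at $p_2$ from $G$ to $G_2$ is $\frac12\Arg\alpha_2^3$. If $r,r_1,r_2$ are the reflections in $G,G_1,G_2$, the two factors act on $L$ as $rr_1$ and $r_2r$. Hence
\begin{equation}\label{eq:reflections}
F|_L=r_2r_1.
\end{equation}

\begin{defi}\label{defi:basic}
A (generic, length $4$) {\it relation\/} is a pair of decompositions $D=(p_1,p_2,\alpha_1,\alpha_2)$ and $D'=(q_1,q_2,\beta_1,\beta_2)$ of the same isometry $F$. It is {\it basic\/} if, possibly after exchanging $D$ and $D'$, it is of one of the following kinds, where $j=1,2$.
\begin{itemize}
\item {\it Bending\/}: $q_j=Cp_j$ and $\beta_j=\alpha_j$, where $C\in\SU(2,1)$ commutes with $F$.
\item {\it $f$-bending\/}: $\alpha_1\alpha_2=\beta_1\beta_2$, $\alpha_j\sim\beta_j$, $\sigma p_j=\sigma q_j$, $q_j\in G_j$, $\langle p_j,q_j\rangle\ne0$, and $F$ has no fixed point in $\mathrm G[p_j,q_j]$. Here $G_1,G_2$ are associated to $D$.
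\item {\it Change of orientation\/}: $D'=(p_2,R_{\alpha_2}^{p_2}p_1,\alpha_2,\alpha_1)$.
\item {\it Change of components\/}: $D'=(p_1,p_2,\delta\alpha_1,\delta^{-1}\alpha_2)$ with $\delta\in\Omega$.
\item {\it Simultaneous change of signs\/}: $F$ is not regular elliptic, $\beta_j=\alpha_j$, $\sigma q_j=-\sigma p_j$, and $\tance(q_1,q_2)=\tance(p_1,p_2)$.
\item {\it Single change of sign\/}: $F$ is not regular elliptic, $\alpha_1\alpha_2=\beta_1\beta_2$, $\tance(p_1,p_2)>1$, $\tance(q_1,q_2)<0$, and no $\delta\in\Omega$ satisfies both $\delta\alpha_1\sim\beta_1$ and $\delta^{-1}\alpha_2\sim\beta_2$.
\item {\it Orthogonal relation\/}: $\alpha_1\alpha_2\ne\beta_1\beta_2$ and the lines of $D$ and $D'$ are orthogonal.
\end{itemize}
A relation {\it follows from $n$ basic relations\/} if there are decompositions $D=D_0,D_1,\dots,D_n=D'$ of $F$ in which any two consecutive terms form a basic relation.
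\end{defi}

\begin{rmk}
These are the relations of \cite[Section 4 and Definitions 6.3, 6.13, 6.14, 6.16, 6.21, 6.22]{FG}. The last three are presented there as constructions: one picks two products with the indicated data and equal traces, and conjugates one onto the other. A relation as above is the output of that construction applied to its own two sides, with trivial conjugation. For a single change of sign, \cite{FG} asks that the trace of $F$ not lie in the interior of Goldman's deltoid, which is equivalent to $F$ not being regular elliptic \cite[Theorem 6.2.4]{Goldman}.
\end{rmk}

\section{Decompositions of a given isometry}\label{sec:decompositions}

Let $F\in\SU(2,1)$ preserve a noneuclidean line $L=\mathbb PW$ with polar point $c$, and let $Fc=\lambda c$. We define
$$M:=(1-\lambda^{-1}F)|_W.$$
This operator depends only on $F$ and $L$. From now on, the entries of $D$ and $D'$ are named as in Definition \ref{defi:basic}.

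\begin{lemma}\label{lemma:key}
If\/ $D$ is a decomposition of\/ $F$ with line\/ $L$, then\/ $p_2=M\tilde p_1$ in\/ $\mathbb PV$ and
$$\det M=(1-\alpha_1^{-3})(1-\alpha_2^{-3})\tance(\tilde p_1,p_2)\ne0.$$
\end{lemma}

\begin{proof}
Write $R_{\alpha_j}^{p_j}=\alpha_j(1-m_jP_j)$ as in \eqref{eq:special}. Since $\lambda=\alpha_1\alpha_2$, we have $M=m_1P_1+m_2P_2(1-m_1P_1)$ on $W$. So $M\tilde p_1=m_2P_2\tilde p_1$, which is a nonzero multiple of $p_2$ because $p_2\ne p_1$. Also, $Mp_1\in m_1p_1+\mathbb Cp_2$. Therefore
\[Mp_1\wedge M\tilde p_1=m_1m_2\;p_1\wedge P_2\tilde p_1=m_1m_2\tance(\tilde p_1,p_2)\;p_1\wedge\tilde p_1.\qedhere\]
\end{proof}

\begin{cor}\label{cor:lines}
Let\/ $D,D'$ be decompositions of\/ $F$. Their lines are equal if\/ $\alpha_1\alpha_2=\beta_1\beta_2$ and orthogonal otherwise.
\end{cor}

\begin{proof}
The polar points are eigenvectors of $F$ with eigenvalues $\alpha_1\alpha_2$ and $\beta_1\beta_2$. These eigenvalues are simple, since $\det M\ne0$ for both lines, and eigenvectors with distinct eigenvalues of modulus $1$ are orthogonal.
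\end{proof}

\begin{lemma}\label{lemma:signs}
Let\/ $D,D'$ be decompositions of\/ $F$ with the same line and with\/ $\alpha_1\sim\beta_1$. Then\/ $\alpha_2\sim\beta_2$ iff\/ $\sigma p_1\,\sigma p_2=\sigma q_1\,\sigma q_2$.
\end{lemma}

\begin{proof}
If $\alpha=e^{2i\theta/3}$, then $1-\alpha^{-3}=2ie^{-i\theta}\sin\theta$, and $\Omega$ corresponds to the zeros of $\sin\theta$. Write $\alpha_j=e^{2i\theta_j/3}$. As $\alpha_1\sim\beta_1$ and $\alpha_1\alpha_2=\beta_1\beta_2$, we can write $\beta_1=e^{2i(\theta_1+s)/3}$ and $\beta_2=e^{2i(\theta_2-s)/3}$ with no zero of the sine between $\theta_1$ and $\theta_1+s$. In particular, $|s|<\pi$. Computing $\det M$ from $D$ and from $D'$ gives
$$\sin\theta_1\,\sin\theta_2\,\tance(\tilde p_1,p_2)=\sin(\theta_1+s)\,\sin(\theta_2-s)\,\tance(\tilde q_1,q_2).$$
The first factors on the two sides have the same sign. The second factors have the same sign iff $\alpha_2\sim\beta_2$, because $|s|<\pi$. The third factors have the same sign iff $\sigma p_1\,\sigma p_2=\sigma q_1\,\sigma q_2$, because $\sigma\tilde p\,\sigma p$ is the same for all nonisotropic $p\in L$.
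\end{proof}

The next proposition is a converse to Lemma \ref{lemma:key}.

\begin{prop}\label{prop:existence}
Suppose that\/ $M$ is invertible, that\/ $p_1\in L$ is not fixed by\/ $F$, and that\/ $p_1$ and\/ $p_2:=M\tilde p_1$ are nonisotropic. Then\/ $p_1,p_2$ are the centres of a decomposition of\/ $F$. In particular, each of the three stable lines of a regular elliptic isometry is the line of one of its decompositions.
\end{prop}

\begin{proof}
The map $T:=\lambda^{-1}F$ is unitary. Let $v$ represent $\tilde p_1$, take the representative $p_2=v-Tv$, and put $g:=\langle v,p_2\rangle$. From $\langle v-p_2,v-p_2\rangle=\langle v,v\rangle$ we get $g+\overline g=\langle p_2,p_2\rangle\ne0$. Hence $m_2:=(g+\overline g)/g$ is nonzero and $|1-m_2|=1$.

Let $P_j$ be the orthogonal projection onto $\mathbb Cp_j$. The unitary map $1-m_2P_2$ sends $v$ to $v-p_2$ and $c$ to $c$, so it agrees with $T$ on $p_1^\perp$. Therefore $T=(1-m_2P_2)(1-m_1P_1)$ for some $m_1$, and $m_1\ne0$ because $1-T$ has rank $2$. Choose $\alpha_2$ with $\alpha_2^{-3}=1-m_2$ and put $\alpha_1:=\lambda/\alpha_2$. From $\det T=\lambda^{-3}$ we get $\alpha_1^{-3}=1-m_1$, so $F=R_{\alpha_2}^{p_2}R_{\alpha_1}^{p_1}$. The centres are distinct and nonorthogonal, since otherwise $F$ would fix $p_1$.

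If $F$ is regular elliptic, then $M$ is invertible for each stable line, and the conditions on $p_1$ exclude only two points and at most two circles of that line.
\end{proof}

\subsection{A coordinate on the line}
Assume that $L$ is the line of a decomposition of $F$. Then $F|_L\ne1$, so $F$ has one or two fixed points in $L$; let $L^\circ\subset L$ be their complement. We choose a basis $e_1,e_2$ of $W$ as follows. If $F$ fixes a nonisotropic point of $L$, it also fixes the orthogonal one, and we take these two, with $\langle e_1,e_1\rangle=1$ and $\langle e_2,e_2\rangle=\pm1$. Otherwise, we take isotropic $e_1,e_2$ with $\langle e_1,e_2\rangle=i$, where $e_1$ is a fixed point and $e_2$ is the second fixed point if there is one.

Give the point $ze_1+e_2$ the coordinate $z$. There are four types, and for each of them the fourth column below defines a coordinate $w=x+iy$ on $L^\circ$. It is taken modulo $2\pi$ in types I and II and modulo $2\pi i$ in type IV. The last two columns are read off from the second.
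$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c}
\text{type}&\langle ze_1+e_2,z'e_1+e_2\rangle&\text{fixed points}&z&w(\tilde p)&p\text{ is negative}\\ \hline
\mathrm{I}&z\overline{z'}+1&0,\infty&e^{iw}&\overline w+\pi&\text{never}\\
\mathrm{II}&z\overline{z'}-1&0,\infty&e^{iw}&\overline w&\text{iff }y>0\\
\mathrm{III}&i(z-\overline{z'})&\infty&w&\overline w&\text{iff }y>0\\
\mathrm{IV}&i(z-\overline{z'})&0,\infty&e^{w}&\overline w&\text{iff }\sin y>0
\end{array}$$

\begin{lemma}\label{lemma:flat}
Let\/ $D$ be a decomposition of\/ $F$ with line\/ $L$.

\smallskip

{\rm(i)} The quantities\/ $x(p_2)-x(p_1)$ and\/ $y(p_1)+y(p_2)$ do not depend on\/ $D$.

{\rm(ii)} For every\/ $s\in\mathbb R$, some\/ $B(s)\in\SU(2,1)$ commuting with\/ $F$ acts on\/ $L^\circ$ by\/ $w\mapsto w+s$.

{\rm(iii)} If\/ $q\in L^\circ$ satisfies\/ $x(q)=x(p_j)$ and\/ $\sigma q=\sigma p_j$, then\/ $q\in G_j$, $\langle p_j,q\rangle\ne0$, and\/ $\mathrm G[p_j,q]\subset L^\circ$.
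\end{lemma}

\begin{proof}
(i) The matrix of $F|_W$ is diagonal in types I, II, IV and has the form $\left[\begin{smallmatrix}a&b\\0&a\end{smallmatrix}\right]$ in type III. The invertible matrix $M$ has the same form, so it acts as a translation in $w$. By Lemma \ref{lemma:key} and the table, $w(p_2)=\overline{w(p_1)}+k$, with $k$ independent of $D$.

(ii) Let $B(s)c:=c$ and let $B(s)|_W$ be $\diag(e^{is/2},e^{-is/2})$ in types I and II, $\left[\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right]$ in type III, and $\diag(e^{s/2},e^{-s/2})$ in type IV.

(iii) By \eqref{eq:reflections} and the fact on two reflections recalled in Section \ref{sec:geometry}, $G_j$ is a straight line through $z=0$ in types I and II, a line $\real z=\mathrm{const}$ in type III, and a circle $|z|=\mathrm{const}$ in type IV. The points of $L^\circ$ with the same $x$ and the same signature as $p_j$ form, in the four types, an open ray from $0$, the part of such a ray on one side of the unit circle, an open vertical half-line, and an open semicircle centred at $0$. In each case this set is an arc of $G_j$. It avoids $\tilde p_j$, which has a different $x$ in type I and a different signature in the other types. Hence $q\ne\tilde p_j$ and the arc contains $\mathrm G[p_j,q]$.
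\end{proof}

\section{Relations of length $4$: the classification}\label{sec:classification}

\begin{thm}\label{thm:main}
Let each of the pairs\/ $p_1,p_2$ and\/ $q_1,q_2$ consist of distinct nonisotropic nonorthogonal points spanning a noneuclidean line, let\/ $\alpha_j,\beta_j$ be parameters, and let\/ $\delta\in\Omega$. Every relation\/ $R_{\alpha_2}^{p_2}R_{\alpha_1}^{p_1}=\delta R_{\beta_2}^{q_2}R_{\beta_1}^{q_1}$ follows from at most four of the basic relations in\/ {\rm Definition \ref{defi:basic}.}
\end{thm}

\begin{proof}
Absorbing $\delta$ into $\beta_2$, we have two decompositions $D,D'$ of one isometry $F$. By Corollary \ref{cor:lines}, either they form an orthogonal relation, and we are done, or $\alpha_1\alpha_2=\beta_1\beta_2$ and they have the same line $L$. We compare the signatures.

\smallskip

Case 1: $\sigma p_j=\sigma q_j$ for both $j$. A change of components in $D$ makes $\alpha_1\sim\beta_1$, and then $\alpha_2\sim\beta_2$ by Lemma \ref{lemma:signs}. By Lemma \ref{lemma:flat}(ii), a bending of $D$ makes $x(p_1)=x(q_1)$, and then $x(p_2)=x(q_2)$ by Lemma \ref{lemma:flat}(i). By Lemma \ref{lemma:flat}(iii), the remaining relation is an $f$-bending.

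\smallskip

Case 2: $\sigma p_j=-\sigma q_j$ for both $j$. If $\sigma p_1\ne\sigma p_2$, a change of orientation in $D$ exchanges the two signatures and leads to Case 1. Otherwise, one decomposition has two negative centres and the other has two positive ones. Type I has no negative points, and in types II and III the sums $y(p_1)+y(p_2)$ and $y(q_1)+y(q_2)$ would have opposite signs, against Lemma \ref{lemma:flat}(i). So the type is IV; in particular, $F$ is not regular elliptic.

The operator $J:=\diag(1,-1)$ on $W$ commutes with $F|_W$ and multiplies the form by $-1$. Hence it preserves tances, reverses signatures, and conjugates $R_\alpha^p|_W$ to $R_\alpha^{Jp}|_W$ for nonisotropic $p\in L$. It follows that $R_{\alpha_2}^{Jp_2}R_{\alpha_1}^{Jp_1}$ agrees with $F$ on $W$, and it does so on $c$ as well. Passing from $D$ to $(Jp_1,Jp_2,\alpha_1,\alpha_2)$ is therefore a simultaneous change of signs, and it leads to Case 1.

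\smallskip

Case 3: $\sigma p_j=\sigma q_j$ for exactly one $j$. Then $L$ is hyperbolic, one of $\tance(p_1,p_2)$, $\tance(q_1,q_2)$ is $>1$, and the other is $<0$. By Lemma \ref{lemma:signs}, no change of components makes $\alpha_j\sim\beta_j$ for both $j$. So, if $F$ is not regular elliptic, the relation is a single change of sign. If $F$ is regular elliptic, Proposition \ref{prop:existence} gives a decomposition $D''$ on another stable line, whose polar point has another eigenvalue. Then $D,D''$ and $D'',D'$ are orthogonal relations.
\end{proof}

Case 1 also proves \cite[Theorem 6.11]{FG}, with one bending and one $f$-bending. Moreover, Lemma \ref{lemma:key} and Proposition \ref{prop:existence} list all decompositions of $F$ explicitly. One chooses the line and the point $p_1$; the equation $M\tilde p_1=m_2P_2\tilde p_1$ then determines $p_2$ and $\alpha_2^3$, hence the decomposition up to a change of components.

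\begin{rmk}\label{rmk:gap}
The proof in \cite{FG} asserts that $F$ is loxodromic (type IV) in Case 3. However, regular elliptic isometries do occur there. Take an orthogonal basis $e_1,e_2,c$ with squares $1,-1,1$ and let $F:=\diag(1,-i,i)$. Then $M=\diag(1+i,2)$, so $p\mapsto M\tilde p$ is the map $z\mapsto(1+i)/(2\overline z)$. Proposition \ref{prop:existence} gives decompositions with
$$z(p_1)=\tfrac34,\quad z(p_2)=\tfrac23(1+i)\qquad\text{and}\qquad z(q_1)=\tfrac12,\quad z(q_2)=1+i.$$
The points $p_1,p_2,q_1$ are negative and $q_2$ is positive. This relation is not a single change of sign, which is why Case 3 passes through a second stable line.

Parabolic isometries (type III) occur too. If such an $F$ has a decomposition with two negative centres, then $y(p_1)+y(p_2)>0$, and any $q_1$ with $y(q_1)<0$ gives a decomposition with centres of opposite signatures. The resulting relation meets the trace condition in \cite[Definition 6.21]{FG}, so it is a single change of sign, although that definition goes on to call the products loxodromic.
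\end{rmk}

\end{document}
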